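\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Exa}[Theorem]{Example}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\Corep}{\mathrm{Corep}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}

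\title{Torsion in graphs of fusion rings and tensor C$^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Arano and De Commer proved that the duals of free unitary quantum groups are strongly torsion-free, and that free products preserve (strong) torsion-freeness. We extend their results to arbitrary graphs of discrete quantum groups, with no hypothesis on the edge groups, and we classify all torsion of the fundamental quantum group. This covers amalgamated free products, HNN extensions and graph products. We also classify the connected cofinite modules over the fusion ring of a compact connected Lie group. As an application of the first result, a discrete quantum group embeds into a torsion-free one if and only if it has no permutation torsion.
\end{abstract}

\section*{Introduction}

In R.~Meyer's approach to the Baum--Connes conjecture \cite{Mey08}, the torsion of a discrete quantum group consists of the ergodic actions of its compact dual on finite-dimensional C$^*$-algebras, up to equivariant Morita equivalence. Y.~Arano and K.~De Commer \cite{AD} studied it through modules over the fusion ring. They called a discrete quantum group \emph{strongly torsion-free} when the only connected cofinite module is the standard one, and showed that this implies torsion-freeness. Their main results are that the duals of free unitary quantum groups are strongly torsion-free, and that both properties pass to free and Cartesian products.

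A.~Freslon and R.~Martos \cite{FM} went on to classify the torsion of free products and of free wreath products by $S_N^+$, and Martos \cite{Mar} showed that torsion-freeness passes to divisible quantum subgroups. The arguments for free products rest on the description of the irreducible corepresentations as alternating words, which is lost once one amalgamates. For $q$-deformations of simply connected compact Lie groups, torsion-freeness is due to C.~Voigt \cite{Voi11} for $SU_q(2)$ and to M.~Goffeng \cite{Gof12} in general. Strong torsion-freeness was proved in \cite{AD} for $SU_q(2)$, by means of the classification of graphs of norm $2$.

The main result of this paper determines the torsion of the fundamental quantum group of any graph of discrete quantum groups, in the sense of P.~Fima and Freslon \cite{FF}. All torsion comes from the vertex groups, and the only identifications are those made by the edge groups. In particular, amalgamated free products and HNN extensions of (strongly) torsion-free discrete quantum groups are (strongly) torsion-free. The edge groups need not be torsion-free or divisible. The proof is a fixed point argument on a tree, modelled on the one for finite groups \cite{Ser}. From \cite{AD} and \cite{FM} it takes the idea that arbitrarily long stabilizing words contradict cofiniteness.

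We prove two further results. The connected cofinite modules over the fusion ring of a compact connected Lie group $G$ are exactly those given by projective representations. So this ring is torsion-free if and only if $\pi_1(G)$ is, in every rank. Moreover, a discrete quantum group is a quantum subgroup of a torsion-free one precisely when it has no permutation torsion in the sense of \cite{Voi17,DMN}. We do not settle the question, left open in \cite{AD}, whether torsion-freeness always implies strong torsion-freeness. We prove this implication only for graphs of duals of compact connected Lie groups.

The paper is organized as follows. The \emph{first section} contains the fixed point theorem for fusion rings and the classification for Lie groups. The \emph{second section} applies these to strong torsion-freeness of discrete quantum groups. The \emph{third section} classifies torsion for rigid tensor C$^*$-categories and proves the embedding theorem. Statements of \cite{AD} are numbered as in the arXiv version.

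\section{Torsion modules over fusion rings}

We follow the conventions of \cite[Section 1]{AD}, but write products by juxtaposition. A fusion ring $R=\Z_I$ has basis $I$, and $\tau$ is the coefficient of $\Unit$. As in \cite{FM}, a \emph{torsion module} is a non-zero connected cofinite based module $M=\Z_J$. Thus, for $b,c\in J$, the set
\[[b,c]=\{\alpha\in I\mid b\leq \alpha c\}\]
is finite and non-empty. It is the support of the $R$-valued inner product $\langle b,c\rangle$. One has $\langle xm,yn\rangle=x\langle m,n\rangle\bar y$, and $J$ is orthonormal for $(m,n)=\tau(\langle m,n\rangle)$. The ring $R$ is \emph{torsion-free} if all torsion modules are isomorphic to the standard module $R$.

For $S\subseteq I$ and a subset $U$ of $I$ or $J$, let $SU$ be the set of basis elements occurring in some $\alpha u$ with $\alpha\in S$, $u\in U$. This product is associative, and
\begin{equation}\label{EqConj}
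[c,c']\subseteq S\,[b,b]\,\overline{S}\qquad\text{for }c,c'\in Sb.
\end{equation}
We identify fusion subrings with their bases. The \emph{orbits} $I'b$ of a fusion subring $I'$ partition $J$, and each spans a torsion module over $\Z_{I'}$.

\begin{Def}
An orbit $I'b$ is \emph{full} if $[b,b]\subseteq I'$. By \eqref{EqConj}, this does not depend on the choice of $b$ in the orbit.
\end{Def}

\begin{Lem}\label{LemStd}
If a torsion module $M$ has a full $I'$-orbit which is standard over $\Z_{I'}$, then $M$ is standard.
\end{Lem}

\begin{proof}
The element $b$ of the orbit corresponding to $\Unit$ has $\langle b,b\rangle=\Unit$. Hence $(\alpha b,\beta b)=\delta_{\alpha,\beta}$ for $\alpha,\beta\in I$. So the $\alpha b$ are distinct basis elements, and they exhaust $J$ by connectedness.
\end{proof}

Let $Y$ be a connected graph in the sense of \cite{Ser}. Each edge $e$ has an origin $o(e)$ and a reverse $\bar e\neq e$. Suppose given a fusion subring $I_v\subseteq I$ for each vertex $v$, and a non-empty set $T_e\subseteq I$ for each edge $e$, such that with $I_e=T_eT_{\bar e}$,
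\begin{equation}\label{EqConn}
T_{\bar e}=\overline{T_e},\qquad I_e\subseteq I_{o(e)},\qquad I_eT_e=T_e.
\end{equation}
Then $I_e$ is a fusion subring and $T_eI_{\bar e}=T_e$. A \emph{word of length $n$} along a path $(e_1,\dots,e_n)$ with vertices $v_0,\dots,v_n$ is a product
\[x_0t_1x_1\cdots t_nx_n,\qquad x_i\in I_{v_i},\quad t_i\in T_{e_i}.\]
It is \emph{reduced} if $x_i\notin I_{e_{i+1}}$ whenever $e_{i+1}=\bar e_i$.

\begin{Def}\label{DefDec}
These data form a \emph{decomposition of $R$ over $Y$} if, for every vertex $v$,
\begin{enumerate}
\item each $\alpha\in I$ occurs in a word along a closed path at $v$,
\item $\Unit$ occurs in no reduced word of positive length along a closed path at $v$.
\end{enumerate}
\end{Def}

Reduced words are not required to be irreducible, and the elements of $T_e$ are not required to be invertible.

\begin{Exa}\label{ExaA2}
A free product of two fusion rings is decomposed over a segment, with $T_e=\{\Unit\}$.

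The free unitary fusion ring $A(2)$ \cite[Example 1.5]{AD} is decomposed over the graph with two edges $e,e'$ from a vertex $0$ to a vertex $1$. With $n$ ranging over $\{0,1,\dots\}$, take
\[I_0=\{(\pi_+\pi_-)^n\},\quad I_1=\{(\pi_-\pi_+)^n\},\quad T_e=\{(\pi_+\pi_-)^n\pi_+\},\quad T_{e'}=\{\Unit\}.\]
Indeed, cut a reduced word wherever its path crosses $e'$ or $\bar e'$. The pieces are sums of alternating monomials, and these are non-empty for the inner pieces. Equal letters meet at each cut, so no cancellation occurs there. Both vertex rings are isomorphic to the fusion ring of $SO(3)$.
\end{Exa}

We now fix a decomposition of $R$ over $Y$.

\begin{Lem}\label{LemLength}
Let $v$ be a vertex. Each $\alpha\in I$ occurs in a reduced word along a closed path at $v$, and the length $\ell_v(\alpha)$ of such a word depends only on $\alpha$ and $v$.
\end{Lem}

\begin{proof}
If a word is not reduced at $x_i$, then $t_ix_it_{i+1}$ is supported in $I_{e_i}\subseteq I_{v_{i-1}}$, so the word is a sum of shorter words. This proves existence.

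Let $u=x_0t_1\cdots x_n$ and $u'=x_0't_1'\cdots x'_{n'}$ be reduced words along paths with the same origin and the same terminus, such that $\tau(\bar uu')>0$. We show by induction that $n=n'$. If exactly one of $n,n'$ is zero, then $\bar uu'$ is a sum of reduced words of positive length along a closed path, which is impossible. If both are positive, there is a basis element $y\leq\bar x_0x_0'$ such that $\Unit$ occurs in
\[\bar x_n\cdots\bar x_1\bar t_1\,y\,t_1'x_1'\cdots x'_{n'}.\]
This word cannot be reduced, so $e_1=e_1'$ and $y\in I_{e_1}$. Then $\bar t_1yt_1'$ is supported in $I_{v_1}$. Absorbing it into $x_1'$ gives reduced words of lengths $n-1$ and $n'-1$ with a common constituent.
\end{proof}

To a torsion module $M=\Z_J$ we associate a graph $X$. Its vertices are the pairs $(v,O)$ with $O$ an $I_v$-orbit in $J$. Its edges are the pairs $(e,O)$ with $O$ an $I_e$-orbit, and
\[o(e,O)=(o(e),I_{o(e)}O),\qquad \overline{(e,O)}=(\bar e,T_{\bar e}O).\]
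By \eqref{EqConn}, $T_{\bar e}O$ is a single $I_{\bar e}$-orbit, and $T_ec=O$ for every $c\in T_{\bar e}O$. A vertex or edge of $X$ is called \emph{full} if its orbit is full. By \eqref{EqConj}, the reverse and the endpoints of a full edge are full.

\begin{Theorem}\label{TheoTree}
The graph $X$ is a tree and has a full vertex. Every edge on the geodesic between two full vertices is full.
\end{Theorem}

\begin{proof}
A word $u=x_0t_1\cdots t_nx_n$ satisfies $b\leq uc$ exactly when there are $b_i,c_i\in J$ with
\begin{equation}\label{EqChain}
b\leq x_0b_1,\qquad b_i\leq t_ic_i,\qquad c_i\leq x_ib_{i+1},\qquad b_{n+1}=c.
\end{equation}
In that case the edges $f_i=(e_i,I_{e_i}b_i)$ form a path from $(v_0,I_{v_0}b)$ to $(v_n,I_{v_n}c)$. Since $M$ is connected, any two vertices of $X$ over the same vertex of $Y$ are therefore joined by a path. As paths in $Y$ lift to $X$, the graph $X$ is connected.

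Call an edge $(e,O)$ \emph{thick} if $(I_{o(e)}\setminus I_e)O$ meets $O$. Call a path $(f_1,\dots,f_n)$ in $X$ \emph{admissible} if $f_{i+1}$ is thick whenever $f_{i+1}=\bar f_i$.

\textbf{Claim.} For $n\geq1$, there is an admissible closed path of length $n$ at $(v,I_vb)$ if and only if $\ell_v(\alpha)=n$ for some $\alpha\in[b,b]$.

If such an $\alpha$ exists, then $b\leq ub$ for a reduced word $u$ of length $n$, and the path obtained from \eqref{EqChain} is admissible.

Conversely, let the $f_i=(e_i,O_i)$ form an admissible closed path at $(v,I_vb)$. For $0<i<n$, choose $c_i\in T_{\bar e_i}O_i$, $b_{i+1}\in O_{i+1}$ and $x_i\in I_{v_i}$ with $c_i\leq x_ib_{i+1}$. If $f_{i+1}=\bar f_i$, thickness allows us to take $x_i\notin I_{e_{i+1}}$. If $e_{i+1}=\bar e_i$ but $f_{i+1}\neq\bar f_i$, this holds automatically, since $c_i$ and $b_{i+1}$ lie in different $I_{e_{i+1}}$-orbits. Choose any $b_1\in O_1$ and $c_n\in T_{\bar e_n}O_n$. There are then $x_0$, $x_n$ and $t_i$ for which \eqref{EqChain} holds with $c=b$. The resulting word is reduced, and one of its constituents lies in $[b,b]$. This proves the claim.

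Since $[b,b]$ is finite, \emph{the admissible closed paths at a given vertex have bounded length}. A circuit traversed repeatedly would be admissible, so $X$ is a tree.

Say that an edge $f$ \emph{points to} a vertex $p$ if it is the first edge of the geodesic from $o(f)$ to $p$. In a closed path at $p$, the first backtrack is along an edge pointing to $p$. Conversely, if a thick edge $f$ points to $p$, then the geodesic from $p$ to $o(f)$ followed by its reverse is admissible. By the claim, $p$ is thus full if and only if no thick edge points to $p$. Moreover, the thick edges pointing to $p$ are at bounded distance from $p$.

Suppose $p$ is not full. Choose a thick edge $f$ pointing to $p$ with $q=o(f)$ as far from $p$ as possible. We show that $q$ is full. Otherwise, let $g$ be a thick edge pointing to $q$, and let $\gamma$ be the geodesic from $q$ to $o(g)$. If $\gamma$ does not start with $f$, then $g$ points to $p$ and $o(g)$ is farther from $p$ than $q$ is. This contradicts the choice of $f$. If $\gamma$ starts with $f$, then all the closed paths $(\gamma\bar\gamma)^k$ are admissible, which contradicts boundedness.

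Finally, let $f=(e,O)$ lie on the geodesic between two full vertices. Any edge pointing to $o(f)$ points to one of these two vertices, so $o(f)$ is full. The edge $f$ also points to one of them, so it is not thick. For $b\in O$, the first fact gives $[b,b]\subseteq I_{o(e)}$, and the second then gives $[b,b]\subseteq I_e$.
\end{proof}

Together with Lemma \ref{LemStd}, this gives the following.

\begin{Cor}\label{CorFus}
A fusion ring with a decomposition whose vertex rings are all torsion-free is torsion-free.
\end{Cor}

We turn to the fusion ring $R(G)$ of a compact connected Lie group $G$. Let $L$ be the character lattice of a maximal torus, $L_+$ the set of dominant weights, $W$ the Weyl group with sign $\epsilon$, and $\rho$ the half-sum of the positive roots. Put $L_\Q=L\otimes\Q$. We work in the integral domain $\Z[L_\Q]$ with basis $z^\lambda$, and write $\|F\|^2$ for the sum of the squares of the coefficients of $F$. Let
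\[\Alt(\kappa)=\sum_{w\in W}\epsilon(w)z^{w\kappa},\qquad \delta=\Alt(\rho)=z^\rho\prod_{\beta>0}(1-z^{-\beta}).\]

Let $P\subseteq L_\Q$ consist of the elements which pair integrally with all coroots. For dominant $\mu\in P$, the quotient $\chi_\mu=\Alt(\mu+\rho)/\delta$ is an irreducible character of a finite cover of $G$. For $\zeta\in P/L$, the $\chi_\mu$ with $\mu\in\zeta$ span a torsion module $R_\zeta$ over $R(G)$, with $\langle\chi_\mu,\chi_\nu\rangle=\chi_\mu\bar\chi_\nu$. The finite group
\[\Pi(G)=P/(L+L_\Q^W)\]
is dual to $\pi_1([G,G])$, which is the torsion subgroup of $\pi_1(G)$.

The \emph{depth} of $\lambda$ is the least of its pairings with the positive coroots. We use the following standard facts about a character $x=\sum_\eta x_\eta z^\eta$ of $G$.
\begin{itemize}
\item If $\chi_\mu\leq\chi_\lambda x$, then $\mu-\lambda$ is a weight of $x$.
\item If $\lambda$ is deep enough in terms of $x$, then $\chi_\lambda x=\sum_\eta x_\eta\chi_{\lambda+\eta}$.
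\item The constant term of $x\delta\bar\delta$ is $|W|\tau(x)$.
\end{itemize}

Fix an injective $\Q$-linear map $h:L_\Q\to\R$ which is positive on the positive roots. For $F\neq0$ and $w\in W$, let $v_w(F)$ be the exponent of $F$ at which $h\circ w^{-1}$ is largest. Then $v_w(FF')=v_w(F)+v_w(F')$, and $v_w(F)=wv_1(F)$ if $F$ is $W$-invariant.

\begin{Lem}\label{LemNewton}
Let $F\in\Z[L]$ be non-zero with non-negative coefficients. Then $\|F\delta\|^2\geq|W|$, and equality implies $F\delta=\sum_w\epsilon(w)z^{v_w(F\delta)}$.
\end{Lem}

\begin{proof}
We have $v_w(F\delta)=v_w(F)+w\rho$, and the coefficient at this exponent has sign $\epsilon(w)$. For $w'\neq w$, the functional $h\circ w^{-1}$ is at least as large at $v_w(F)$ as at $v_{w'}(F)$, and it is strictly larger at $w\rho$ than at $w'\rho$. So these $|W|$ exponents are distinct.
\end{proof}

\begin{Theorem}\label{TheoLie}
The map $\zeta\mapsto R_\zeta$ induces a bijection from $\Pi(G)$ onto the set of isomorphism classes of torsion modules over $R(G)$. In particular, $R(G)$ is torsion-free if and only if $\pi_1(G)$ is torsion-free.
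\end{Theorem}

\begin{proof}
For $\kappa\in L_\Q^W$, multiplication by $z^\kappa$ gives $R_\zeta\cong R_{\zeta+\kappa}$. Conversely, an isomorphism $R_\zeta\to R_{\zeta'}$, $\chi_\mu\mapsto\chi_{\mu'}$, satisfies $\chi_\mu\bar\chi_\nu=\chi_{\mu'}\bar\chi_{\nu'}$. Comparing highest weights shows that $\kappa=\mu'-\mu$ does not depend on $\mu$. Comparing dimensions for $\mu=\nu$ shows that Weyl's dimension polynomial is invariant under translation by $\kappa$. Hence $\kappa$ vanishes on all coroots, that is, $\kappa\in L_\Q^W$.

It remains to show that every torsion module $M=\Z_J$ is some $R_\zeta$. Note that $J$ is countable. Also, $xm\neq0$ for non-zero $x\in R(G)$ and $m\in M$, because $\langle xm,m\rangle=x\langle m,m\rangle$ and $R(G)$ is a domain.

\textbf{Step 1: approximate module maps.} For $a\in J$ and $m\in M$, put
\[\psi_a(m)=\sum_{\mu\in L_+}(\chi_\mu m,a)\,z^{-\mu}.\]
The sum is finite by cofiniteness. For $b\in J$, the element $\psi_a(b)$ is non-zero and has non-negative coefficients.

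Fix $b_0\in J$, and say that $a$ \emph{lies over} $\lambda$ if $a\leq\chi_\lambda b_0$. Every $a$ lies over some weight. Let $\Omega_b$ be the finite set of weights of $\langle b_0,b\rangle$. If $a$ lies over $\lambda$ and $a\leq\chi_\mu b$, then $(\chi_\lambda b_0,\chi_\mu b)>0$. This means $\chi_\mu\leq\chi_\lambda\langle b_0,b\rangle$, and so
\begin{equation}\label{EqSupp}
\mu-\lambda\in\Omega_b.
\end{equation}
Thus $z^\lambda\psi_a(b)$ is supported in $-\Omega_b$.

For fixed $x\in R(G)$ and $b\in J$, we have
\begin{equation}\label{EqLin}
\psi_a(xb)=x\psi_a(b)\quad\text{if $a$ lies over a deep enough $\lambda$.}
\end{equation}
Indeed, both sides involve only terms $z^{-\mu}$ with $\mu$ at bounded distance from $\lambda$. For such $\mu$, both coefficients equal $\sum_\eta x_\eta(\chi_{\mu+\eta}b,a)$.

\textbf{Step 2: counting.} Let $B_n\subseteq L_+$ be non-empty finite sets whose minimal depth tends to infinity, such that $|B_n+\Omega|/|B_n|\to1$ for every non-empty finite $\Omega\subseteq L$. Suitable translates of growing cubes will do. Let $S(B_n)$ be the set of $a\in J$ lying over an element of $B_n$.

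Fix $b\in J$. For $a\in S(B_n)$, the element $\psi_a(b)\delta$ involves only terms $z^{-\kappa}$ with $\kappa\in B_n+\Omega_b-W\rho$. For large $n$, the coefficient of such a term is $(y_\kappa b,a)$, where $y_\kappa=\sum_w\epsilon(w)\chi_{\kappa+w\rho}$. Write $A=\langle b,b\rangle=\sum_\eta A_\eta z^\eta$. For large $n$,
\[\sum_{a\in J}(y_\kappa b,a)^2=\tau(y_\kappa A\bar y_\kappa)=\sum_{w,w'}\epsilon(w)\epsilon(w')A_{w'\rho-w\rho}=|W|\tau(A)=|W|.\]
Summing over $\kappa$ and using Lemma \ref{LemNewton}, we obtain
\begin{equation}\label{EqCount}
|W|\,|S(B_n)|\leq\sum_{a\in S(B_n)}\|\psi_a(b)\delta\|^2\leq(1+o(1))\,|W|\,|B_n|.
\end{equation}
On the other hand, the vectors $\chi_\lambda b_0$ with $\lambda\in B_n$ are linearly independent, so $|S(B_n)|\geq|B_n|$. Since the norms in \eqref{EqCount} are integers, we conclude that
\begin{equation}\label{EqMost}
\|\psi_a(b)\delta\|^2=|W|\quad\text{for all but $o(|B_n|)$ elements $a\in S(B_n)$.}
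\end{equation}

Now apply \eqref{EqCount} to $B_n'=B_n\cup(B_n-\Omega_b)$. It gives $|S(B_n')|\leq(1+o(1))|B_n|$. By \eqref{EqSupp}, the $2|B_n|$ vectors $\chi_\lambda b_0,\chi_\lambda b$ with $\lambda\in B_n$ lie in the span of $S(B_n')$. They are therefore linearly dependent for large $n$. As $b$ was arbitrary, it follows that
\begin{equation}\label{EqRank}
\text{for all $b,c\in J$ there are non-zero $x,y\in R(G)$ with $xc=yb$.}
\end{equation}

\textbf{Step 3: passing to the limit.} Enumerate $J$. By \eqref{EqMost}, we can choose $a_k$ lying over a weight $\lambda_k$ of depth at least $k$, such that $\|\psi_{a_k}(b)\delta\|^2=|W|$ for the first $k$ elements $b$ of $J$. For fixed $b$, the sequence $z^{\lambda_k}\psi_{a_k}(b)$ then takes only finitely many values. After passing to a diagonal subsequence, it is eventually equal to some $\phi(b)$, for every $b$.

The map $\phi:M\to\Z[L]$ is $R(G)$-linear by \eqref{EqLin}. By Lemma \ref{LemNewton},
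\[F_b:=\phi(b)\delta=\sum_{w\in W}\epsilon(w)z^{v_w(F_b)}\qquad(b\in J).\]
By \eqref{EqRank}, the ratios $F_c/F_b=y/x$ are $W$-invariant, and $\phi$ is injective on $J$.

\textbf{Step 4: identifying $\phi$.} Fix $b$, and write $v_w=v_w(F_b)$. Let $\lambda\in L_+$. The element $\chi_\lambda F_b$ is a positive combination of elements $F_c$, each of which has coefficient $1$ at $v_1(F_c)$. So one of them satisfies $v_1(F_c)=v_1+\lambda$. From $xF_c=yF_b$ we get $v_w(F_c)-v_w=w(v_1(y)-v_1(x))=w\lambda$. Hence
\[F_c=\sum_w\epsilon(w)z^{v_w+w\lambda}.\]
For $s\in W$ we have $F_b\cdot sF_c=F_c\cdot sF_b$. If $\lambda$ is very deep, the points $w\lambda$ are far apart. Comparing the terms near $s\lambda$ then gives
\[sF_b=\epsilon(s)z^{sv_1-v_s}F_b.\]
The barycentre $\nu$ of the support of $F_b$ thus satisfies $s\nu=\nu+sv_1-v_s$. So $z^{-\nu}F_b$ is anti-invariant under $W$. As the ratios are invariant, $z^{-\nu}F_c$ is anti-invariant for every $c\in J$. It has exactly $|W|$ terms and leading coefficient $1$, so it equals $\Alt(\kappa_c)$ for a strictly dominant $\kappa_c\in L_\Q$.

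Let $\beta$ be a positive root. Since $F_c$ is divisible by $1-z^{-\beta}$, the set $\kappa_c+\Z\beta$ contains a second point of $W\kappa_c$. A line meets a sphere in at most two points, so this point is $s_\beta\kappa_c$. Hence $\kappa_c\in P$, and
\[z^{-\nu}\phi(c)=\chi_{\kappa_c-\rho}.\]
So $z^{-\nu}\phi$ is a module map which sends $J$ injectively into the basis of $R_\zeta$, where $\zeta=L-\nu$. It is onto because $R_\zeta$ is connected.
\end{proof}

\begin{Rem}
The two theorems contain the torsion-freeness of $A(2)$ \cite[Theorem 1.24]{AD}. In Example \ref{ExaA2} we have $I_e=I_0$ and $I_{\bar e}=I_1$. So a torsion module has a full $I_0$-orbit $O$ and a full $I_1$-orbit $T_{\bar e}O$. Suppose both are non-standard. Then both are the half-integer spin module of $SO(3)$, and some $b\in O$ has $\langle b,b\rangle=\pi_+\otimes\pi_-$. The vector $\pi_-b$ has $(\pi_-b,\pi_-b)=2$, and $\langle\pi_-b,\pi_-b\rangle$ has dimension $16$. But a sum of two distinct half-integer spins gives a dimension of at least $(2+4)^2$. So one of the two orbits is standard, and Lemma \ref{LemStd} applies.
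\end{Rem}

\section{Strong torsion-freeness for graphs of discrete quantum groups}

As in \cite{AD}, a discrete quantum group $\Gam$ is a Hopf $^*$-algebra $\C[\Gam]$ with an invariant state $\varphi$. It is \emph{strongly torsion-free} if the fusion ring $\Fus(\Gam)$ of its category $\Corep(\Gam)$ of finite-dimensional unitary corepresentations is torsion-free.

We recall the construction of \cite{FF}. A \emph{graph of discrete quantum groups} consists of a connected graph $Y$, discrete quantum groups $\Gam_v$ and $\Gam_e=\Gam_{\bar e}$, and embeddings of Hopf $^*$-algebras $s_e:\C[\Gam_e]\to\C[\Gam_{o(e)}]$. Fix a maximal subtree of $Y$. The \emph{fundamental quantum group} $\Gam$ is given by the universal $^*$-algebra generated by the $\C[\Gam_v]$ and by group-like unitaries $u_e$, subject to
\[u_{\bar e}=u_e^*,\qquad u_e^*s_e(a)u_e=s_{\bar e}(a),\qquad u_e=1\text{ for $e$ in the subtree.}\]
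A segment gives an amalgamated free product, and a loop gives an HNN extension.

Let $E_e:\C[\Gam_{o(e)}]\to s_e(\C[\Gam_e])$ be the projection which kills the coefficients of the irreducible corepresentations not coming from $\Gam_e$. By \cite[Sections 3 and 4]{FF}, the $\C[\Gam_v]$ embed into $\C[\Gam]$, and
\begin{equation}\label{EqHaar}
\varphi(a_0u_{e_1}a_1\cdots u_{e_n}a_n)=0
\end{equation}
for every closed path $(e_1,\dots,e_n)$ with $n\geq1$ and all $a_i\in\C[\Gam_{v_i}]$ such that $E_{e_{i+1}}(a_i)=0$ whenever $e_{i+1}=\bar e_i$.

\begin{Lem}\label{LemFF}
Let $I_v$ and $I_e\subseteq I_{o(e)}$ be the sets of irreducible corepresentations of $\Gam_v$ and $\Gam_e$. Together with $T_e=I_eu_e$, they form a decomposition of $\Fus(\Gam)$ over $Y$.
\end{Lem}

\begin{proof}
The conditions \eqref{EqConn} follow from $u_e^*I_eu_e=I_{\bar e}$. Each irreducible corepresentation of $\Gam$ occurs in a tensor product of elements of the $I_v$ and of the $u_e$. Inserting geodesics of the maximal subtree turns such a product into a sum of words along closed paths at any given vertex.

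In a reduced word, write $t_i=y_iu_{e_i}$ with $y_i\in I_{e_i}$. If $x_{i-1}\notin I_{e_i}$, then no constituent of $x_{i-1}y_i$ lies in $I_{e_i}$. So for a closed path of positive length, the character of the word is of the form in \eqref{EqHaar}. Hence the word does not contain $\Unit$.
\end{proof}

Corollary \ref{CorFus} now gives the following extension of \cite[Corollary 2.9]{AD}.

\begin{Theorem}\label{TheoStrong}
The fundamental quantum group of a graph of discrete quantum groups is strongly torsion-free as soon as all vertex groups are.
\end{Theorem}

\begin{Rem}
Reduced words can indeed be reducible. Amalgamate two copies of the dual of $SU(2)$ over the dual of $SO(3)$, which has torsion. The two fundamental corepresentations satisfy $x_1^2=x_2^2$ in the fusion ring. So $\tau(x_1x_2x_2x_1)=\tau(x_1^4)=2$, and $x_1x_2$ is reducible.
\end{Rem}

Given a simple graph on a set $S$ and discrete quantum groups $(\Gam_s)_{s\in S}$, the \emph{graph product} $\Gam_S$ \cite{CF} is universally generated by the $\C[\Gam_s]$, with those at adjacent vertices commuting. Free and Cartesian products are the two extreme cases.

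\begin{Cor}\label{CorStrong}
The following are strongly torsion-free.
\begin{enumerate}
\item Any graph product of strongly torsion-free discrete quantum groups.
\item Any discrete quantum group whose fusion ring is $R(G)$, where $G$ is a compact connected Lie group with torsion-free fundamental group. This includes the duals of the $q$-deformations of all simply connected compact Lie groups.
\end{enumerate}
\end{Cor}

\begin{proof}
The second point follows from Theorem \ref{TheoLie}.

For the first, note that $\Gam_{S'}$ embeds into $\Gam_S$ for $S'\subseteq S$, since the counits provide a retraction. As the sets $[b,b]$ are finite, every torsion module has a full orbit for some finite $S'$. So by Lemma \ref{LemStd} we may take $S$ finite, and we use induction on $|S|$.

If the graph is complete, then $\Gam_S$ is a Cartesian product and \cite[Corollary 2.12]{AD} applies. Otherwise, choose $s$ whose set of neighbours $N$ is not all of $S\setminus\{s\}$. By the universal property, $\Gam_S$ is the free product of $\Gam_{N\cup\{s\}}$ and $\Gam_{S\setminus\{s\}}$ amalgamated over $\Gam_N$. Now apply Theorem \ref{TheoStrong}.
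\end{proof}

\section{Torsion for tensor C$^*$-categories}

Let $\cC$ be a rigid tensor C$^*$-category with irreducible unit. Write $\Tor(\cC)$ for the set of equivalence classes of non-zero connected cofinite module C$^*$-categories over $\cC$. We use the following facts from \cite[Lemma 3.11 and its proof]{AD}.
\begin{itemize}
\item For an ergodic $Q$-system $A$, the category $\cC_A$ of unitary $A$-modules belongs to $\Tor(\cC)$, and $\uEnd(A)\cong A$.
\item For $\cM\in\Tor(\cC)$ and $N\in\cM$ irreducible, $A=\uEnd(N)$ is an ergodic $Q$-system with class $\langle N,N\rangle$ in $\Fus(\cC)$. There is an equivalence $\cM\simeq\cC_A$ which sends $N$ to $A$.
\item $\cC$ is torsion-free if and only if $\Tor(\cC)$ consists of the trivial class $\cC$.
\end{itemize}
The set $\Tor(\Gam):=\Tor(\Corep(\Gam))$ classifies the ergodic coactions of $\C[\Gam]$ on finite-dimensional C$^*$-algebras up to equivariant Morita equivalence; see \cite{DY} and \cite[Proposition 3.4]{AD}.

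Fusion subrings of $\Fus(\cC)$ correspond to full rigid tensor subcategories $\cC'$. Each orbit in $\Fus(\cM)$ spans a module category over $\cC'$, which we also call an orbit.

\begin{Lem}\label{LemInd}
Each $\cN\in\Tor(\cC')$ is a full orbit in some $\Ind\,\cN\in\Tor(\cC)$. The pair $(\Ind\,\cN,\cN)$ is unique up to equivalence.
\end{Lem}

\begin{proof}
Let $N\in\cN$ be irreducible, and let $A=\uEnd(N)\in\cC'$. Then $\cN\simeq\cC'_A$ is the orbit of $A$ in $\cC_A$, and it is full since $\uEnd(A)\cong A$. Suppose $\cN$ is a full orbit in $\cM$. Then the internal endomorphism algebra of $N$ over $\cC$ lies in $\cC'$, so it coincides with $A$. Hence $\cM\simeq\cC_A$ by an equivalence which sends $N$ to $A$, and therefore sends $\cN$ to $\cC'_A$.
\end{proof}

Thus induction regards a $Q$-system of $\cC'$ as one of $\cC$. It is transitive and preserves the trivial class.

Suppose now that $\Fus(\cC)$ is decomposed over $Y$, with corresponding subcategories $\cC_v$ and $\cC_e$. Write $\Ind_e:\Tor(\cC_e)\to\Tor(\cC_{o(e)})$ for induction. For $\cN\in\Tor(\cC_e)$, let $\theta_e\cN\in\Tor(\cC_{\bar e})$ be the class of the full orbit $T_{\bar e}\cN$ in $\Ind\,\cN$. This is well defined by Lemma \ref{LemInd}. For a graph of quantum groups, $\theta_e$ is conjugation by $u_e$, that is, the identification $\Gam_e=\Gam_{\bar e}$.

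\begin{Theorem}\label{TheoClass}
Induction gives a bijection
\[\Big(\bigsqcup_v\Tor(\cC_v)\Big)\Big/\!\sim\ \longrightarrow\ \Tor(\cC),\]
where $\sim$ is the equivalence relation generated by $\Ind_e\cN\sim\Ind_{\bar e}\theta_e\cN$, for all edges $e$ and all $\cN\in\Tor(\cC_e)$.
\end{Theorem}

\begin{proof}
Let $\cM\in\Tor(\cC)$, and let $X$ be the tree of $\Fus(\cM)$. By Lemma \ref{LemInd}, the classes in $\bigsqcup_v\Tor(\cC_v)$ which induce $\cM$ are exactly the classes of the full vertices of $X$. If a full edge $(e,O)$ has class $\cN$, then its endpoints have classes $\Ind_e\cN$ and $\Ind_{\bar e}\theta_e\cN$.

Taking $\cM=\Ind\,\cN$ shows that the map is well defined. By Theorem \ref{TheoTree}, the tree $X$ has a full vertex, so the map is surjective. By the same theorem, any two full vertices are joined by a path of full edges, so the map is injective.
\end{proof}

For a free product, this is the classification of Freslon and Martos \cite[Section 3.1]{FM}.

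\begin{Cor}\label{CorTF}
Let $\Gam$ be the fundamental quantum group of a graph of discrete quantum groups. Then $\Tor(\Gam)$ is obtained from $\bigsqcup_v\Tor(\Gam_v)$ by identifying the two images of each element of each $\Tor(\Gam_e)$. In particular, $\Gam$ is torsion-free if all $\Gam_v$ are. Graph products of torsion-free discrete quantum groups are torsion-free as well.
\end{Cor}

\begin{proof}
The first two assertions follow from Lemma \ref{LemFF} and Theorem \ref{TheoClass}. The last is proved like Corollary \ref{CorStrong}, using \cite[Theorem 3.17]{AD} for Cartesian products.
\end{proof}

Let $G$ be a compact connected Lie group. An ergodic action of $G$ on a finite-dimensional C$^*$-algebra fixes the centre. It is therefore the adjoint action on $B(V)$, for an irreducible representation $V$ of a finite cover. Its module category consists of the representations of this cover with weights in one coset $\zeta\in P/L$, and depends only on the image of $\zeta$ in $\Pi(G)$. By Theorem \ref{TheoLie}, the map $\Fus$ is thus a \emph{bijection} from $\Tor(\widehat G)$ onto the isomorphism classes of torsion modules over $R(G)$.

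\begin{Prop}\label{PropConv}
Suppose that all vertex groups are duals of compact connected Lie groups. If the fundamental quantum group $\Gam$ is torsion-free, then it is strongly torsion-free.
\end{Prop}

\begin{proof}
The edge groups are duals of quotients of these Lie groups, so $\Fus$ is bijective for them too. Let $M$ be a torsion module over $\Fus(\Gam)$. Say that a class in $\Tor(\Gam_v)$ \emph{occurs} if its fusion module is isomorphic to a full $I_v$-orbit in $M$. Some class occurs, by Theorem \ref{TheoTree}.

Suppose $\Ind_e\cN$ occurs. Then $M$ has a full $I_e$-orbit $O\cong\Fus(\cN)$, and $u_e^*O\cong\Fus(\theta_e\cN)$. The full $I_{o(\bar e)}$-orbit containing $u_e^*O$ has the form $\Fus(\cN')$. The category $\cN'$ has a full orbit with fusion module $\Fus(\theta_e\cN)$, and this orbit is $\theta_e\cN$ by injectivity of $\Fus$. Hence $\cN'=\Ind_{\bar e}\theta_e\cN$, so this class occurs.

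Occurrence is therefore invariant under $\sim$. If $\Gam$ is torsion-free, Theorem \ref{TheoClass} shows that a trivial class occurs. Then $M$ is standard by Lemma \ref{LemStd}.
\end{proof}

\begin{Exa}
In contrast with discrete groups, amalgamation can remove torsion. Amalgamate the duals of $SU(2)\times SO(3)$ and $SO(3)\times SU(2)$ over the dual of $SO(3)\times SO(3)$. The two induction maps are the two coordinate projections $(\Z/2)^2\to\Z/2$, whose pushout is a point. So the amalgam is strongly torsion-free, although neither vertex group is torsion-free.
\end{Exa}

We now determine which torsion can be removed. Following \cite{Voi17,DMN}, we say that $\Gam$ has \emph{no permutation torsion} if every finite-dimensional C$^*$-algebra with an ergodic coaction is a full matrix algebra. The next lemma generalizes the decomposition of $A(2)$ in Example \ref{ExaA2}. Its use of $2\times2$ matrices is adapted from Y.~Ueda's description of HNN extensions \cite{Ued}.

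\begin{Lem}\label{LemKill}
Let $A$ be a full matrix algebra with an ergodic coaction of $\C[\Gam]$. There is a discrete quantum group $\Gam'\supseteq\Gam$ such that $\Ind:\Tor(\Gam)\to\Tor(\Gam')$ is surjective and sends the class of $A$ to the trivial class.
\end{Lem}

\begin{proof}
Regard $A_0=\Unit$ and $A_1=A$ as $Q$-systems in $\Corep(\Gam)$. The categories $\cB_{ij}$ of unitary $A_i$-$A_j$-bimodules form a rigid 2-C$^*$-category with irreducible units, and $\cB_{00}=\Corep(\Gam)$. The object $V=A\in\cB_{01}$ satisfies $V\otimes\overline V\cong A$ as $Q$-systems.

Since $A$ is a matrix algebra, the underlying $Q$-systems in Hilbert spaces have the form $A_i=H_i\otimes\overline{H_i}$, with $H_0=\C$. Hence
\[F(Z)=\overline{H_i}\otimes_{A_i}Z\otimes_{A_j}H_j,\qquad Z\in\cB_{ij},\]
is a unitary 2-functor to finite-dimensional Hilbert spaces. It extends the forgetful functor on $\cB_{00}$.

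We apply Tannaka--Kre\u{\i}n reconstruction in the form of \cite[Section 4]{DT}. It gives a $^*$-algebra $\cH$ with projections $p_0+p_1=1$, a coassociative $^*$-homomorphism $\Delta:\cH\to\cH\otimes\cH$, and corepresentation matrices $u^Z\in B(F(Z))\otimes p_i\cH p_j$ for $Z\in\cB_{ij}$, with the following properties.
\begin{itemize}
\item The assignment $Z\mapsto u^Z$ respects morphisms, tensor products and conjugates.
\item One has $u^{A_i}=p_i$, $u^Z(u^Z)^*=1\otimes p_i$ and $(u^Z)^*u^Z=1\otimes p_j$.
\item The coefficients of the $u^Z$, for $Z$ ranging over the irreducible classes, form a basis of $\cH$.
\end{itemize}
In particular, $p_0\cH p_0=\C[\Gam]$.

Let $m_{ij}$ be the matrix units of $M_2(\C)$, with $\Delta(m_{ij})=m_{ij}\otimes m_{ij}$. Form the algebraic amalgamated free product
\[\cP=\cH\underset{\C p_0\oplus\C p_1}{*}M_2(\C),\qquad p_i=m_{ii},\]
and extend $\Delta$ to it. A \emph{string} is a non-empty tensor product with matching indices, whose factors are alternately a matrix $u^Z$, with $Z$ irreducible and not a unit, and one of $m_{01},m_{10}$. By the normal form for amalgamated free products, $p_0$, $p_1$ and the coefficients of the strings form a basis of $\cP$.

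The strings from $0$ to $0$ are unitary corepresentations over the corner $p_0\cP p_0$, and together with $p_0$ their coefficients form a basis of it. So this corner is a Hopf $^*$-algebra spanned by coefficients of unitary corepresentations. It therefore has an invariant state \cite[Section 1.6]{NT}, and we call it $\C[\Gam']$. It contains $\C[\Gam]$, and $Z\mapsto m_{0i}u^Zm_{j0}$ is a unitary 2-functor to $\Corep(\Gam')$ which is fully faithful on each $\cB_{ij}$. In particular, $A\cong V\otimes\overline V$ is a trivial $Q$-system in $\Corep(\Gam')$.

Let $Y$ be the graph with two edges $e,e'$ from $0$ to $1$. Let $I_0$, $I_1$ and $T_e$ be the images of the irreducible objects of $\cB_{00}$, $\cB_{11}$ and $\cB_{01}$, and let $T_{e'}=\{\Unit\}$. Then \eqref{EqConn} holds, with $I_e=I_0$ and $I_{\bar e}=I_1$. A word along a closed path at $i$ equals $m_{0i}wm_{i0}$, where $w$ is the corresponding product in $\cP$, with $e'$ and $\bar e'$ contributing $m_{01}$ and $m_{10}$. Every string from $0$ to $0$ is such a word, at either vertex. This gives the first condition of Definition \ref{DefDec}.

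For the second condition, take a reduced word of positive length along a closed path. It has no two consecutive edges from $\{e,\bar e\}$, so it crosses $e'$ or $\bar e'$. Between two successive such crossings there are two possibilities. Either there is an object of $\cB_{01}$ or $\cB_{10}$, or the path backtracks and there is a single letter $x\neq\Unit$. In both cases no constituent is a unit. So $w$ is a direct sum of strings. Hence $p_i$ is not in the span of its coefficients, and the word does not contain $\Unit$.

By Theorem \ref{TheoTree}, every element of $\Tor(\Gam')$ has a full $I_0$-orbit or a full $I_1$-orbit. If $O$ is a full $I_1$-orbit, then $T_eO$ is a full $I_0$-orbit by \eqref{EqConj}. So every class is induced from $\Gam$.
\end{proof}

\begin{Theorem}\label{TheoEmb}
A discrete quantum group is a quantum subgroup of a torsion-free discrete quantum group if and only if it has no permutation torsion.
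\end{Theorem}

\begin{proof}
Suppose $\Gam\subseteq\Gam'$ with $\Gam'$ torsion-free. An ergodic coaction of $\C[\Gam]$ is also one of $\C[\Gam']$. It is therefore an adjoint coaction, and its algebra is a full matrix algebra.

Conversely, suppose $\Gam$ has no permutation torsion. Choose ergodic coactions $(A_\kappa)_{\kappa<\kappa_0}$, indexed by an ordinal, which represent all of $\Tor(\Gam)$. Put $\Gam_0=\Gam$. Obtain $\Gam_{\kappa+1}$ by applying Lemma \ref{LemKill} to $\Gam_\kappa$ and $A_\kappa$, and take unions at limit ordinals.

By induction, each map $\Tor(\Gam)\to\Tor(\Gam_\kappa)$ is surjective. At a limit ordinal this holds because a $Q$-system has finitely many irreducible constituents, and so lies in an earlier stage. The map $\Tor(\Gam)\to\Tor(\Gam_{\kappa_0})$ is thus surjective, and it sends every class to the trivial one. Hence $\Gam_{\kappa_0}$ is torsion-free.
\end{proof}

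\end{document}
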